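# Large gap asymptotics for the Painlevé II kernel by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bothner and Its on the large gap asymptotics of the Painlevé II kernel determinant, including the constant term. The endpoint values of the resolvent satisfy two perturbed Painlevé II equations. A residue calculation gives the signs and sizes of the perturbations, and the maximum principle then determines the solutions. No steepest descent analysis is performed. The proof also gives a smaller error term and a larger range of uniformity.

## 1. Introduction

Let $u(x)$ be the Hastings–McLeod solution of $u''=xu+2u^3$, so that $u\sim \mathrm{Ai}(x)$ as $x\to+\infty$ [HM]. Put

$$
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad 
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad 
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad 
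\theta=\tfrac43z^3+xz .
$$

Let $\Psi=(\psi_{jk})$ be the solution, entire in $z$, of

$$
\Psi_z=\big(-i(4z^2+x+2u^2)\sigma_3-4izuJ-2u'\sigma_1\big)\Psi
$$

with $\Psi=(I+O(1/z))e^{-i\theta\sigma_3}$ as $z\to\infty$ in closed subsectors of $0<\arg z<\pi$. Define

$$
K(\lambda,\mu)=\frac{\psi_{21}(\lambda)\psi_{11}(\mu)-\psi_{21}(\mu)\psi_{11}(\lambda)}{2\pi(\lambda-\mu)},
\qquad D(s,x)=\det(I-K)_{L^2(-s,s)} .
$$

This is the limiting gap probability of a unitary ensemble at a point where the eigenvalue density vanishes quadratically [BlI, CK].

**Theorem 1** (Bothner–Its [BI, Theorem 1]). *As $s\to\infty$, uniformly for $x$ in compact subsets of $\mathbb R$,*

$$
\ln D=-\tfrac23s^6-xs^4-\tfrac12x^2s^2-\tfrac34\ln s+\int_x^\infty (y-x)u(y)^2dy-\tfrac16\ln2+3\zeta'(-1)+O(s^{-1}).
$$

### Previous proofs

I know of two proofs. Bothner and Its carry out two Deift–Zhou steepest descent analyses, each with a $g$-function and two Bessel parametrices. The first gives everything except the constant. The second treats an auxiliary family of cubic sine kernels to third order in the error expansion, and relates the constant to that of the sine kernel.

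Xu and Dai [XD] obtain the asymptotics, with the constant, for a one-parameter generalization of $K$. They factor the determinant into two Painlevé XXXIV determinants and express these through a coupled Painlevé II system. Their asymptotics also rest on steepest descent.

### What is new

Throughout the paper,

$$
T=x+2s^2,\qquad N=sT,\qquad c_0=\tfrac1{12}\ln 2+3\zeta'(-1).
$$

We prove the following stronger statement.

**Theorem 2.** *For each $\delta\in(0,1]$ there are constants $C$ and $N_0$ such that, whenever $s>0$, $T\ge\delta s^2$ and $N\ge N_0$,*

$$
\Big|\ln D+\tfrac23s^6+xs^4+\tfrac12x^2s^2+\tfrac14\ln N-\int_x^\infty (y-x)u(y)^2dy-c_0\Big|\le \frac CN .
$$

For bounded $x$ we have $\frac14\ln N=\frac34\ln s+\frac14\ln2+\frac{x}{8s^2}+O(s^{-4})$. So Theorem 2 implies Theorem 1 and identifies its error term as $-x/(8s^2)+O(s^{-3})$.

The main contribution is the method. We express the derivatives of $\ln D$ through positive functions $p,q$ that satisfy

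$$
2p_{xx}=(p^2-T-\alpha)p,\qquad 2q_{xx}=(q^2-T+\beta)q,\qquad 0<\alpha\le\frac p{sq},\quad 0<\beta\le\frac q{sp}.
$$

The maximum principle forces $p$ and $q$ to be close to $\sqrt T$, without any boundary conditions. We need no $g$-function, parametrix or small-norm theory. The cubic sine determinant of [BI, Theorem 2] is neither used nor studied here.

### Quoted results

Besides standard facts on Fredholm determinants, we use two classical results. Both are also inputs in [BI].

**(I) The Lax pair and Stokes data of $u$** [FN, FIKN]. We have $\Psi_x=(-iz\sigma_3-iuJ)\Psi$. For fixed $x$, as $z\to\infty$ in $0\le\arg z\le\pi/6$ or in $5\pi/6\le\arg z\le\pi$,

$$
\Psi=(I+O(1/z))\,e^{-i\theta\sigma_3}\begin{pmatrix}1&0\\-i&1\end{pmatrix}.
$$

**(II) Dyson's formula** ([D], proved in [E, Kr]). Let $D_{\sin}(L)$ be the Fredholm determinant of the kernel $\frac{\sin(\lambda-\mu)}{\pi(\lambda-\mu)}$ on $(-L,L)$. Then

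$$
\ln D_{\sin}(L)+\tfrac12L^2+\tfrac14\ln L\to c_0\qquad(L\to\infty).
$$

### Credit for ideas

The algebra in Sections 2 and 3 follows the theory of integrable operators [IIKS, TW]. A Lax pair for $D$ is outlined in [BI, §6], and (12) below corresponds to the Tracy–Widom type formula of [XD]. The proof that $D\neq0$ is a vanishing lemma in the sense of [Z]. Barriers that blow up at the boundary go back to Keller and Osserman [Ke, O], and comparison arguments for Painlevé II appear in [KS, Appendix B]. The idea of fixing the constant by sending $x\to+\infty$ and using (II) is from [BI].

## 2. The resolvent in real form

A prime denotes $\partial/\partial x$ at fixed $s$. Define column vectors $\phi,\chi$ by

$$
\Phi=(\phi,\chi)=(I+i\sigma_1)\,\Psi\,\mathrm{diag}(\tfrac12,1).
$$

Then $\det\Phi=-\phi^{\mathsf T}J\chi=1$, $\Phi_z=A_0\Phi$ and $\Phi'=U_0\Phi$, where

$$
A_0=(4z^2+x+2u^2)J+4zu\sigma_3-2u'\sigma_1,\qquad U_0=zJ+u\sigma_3 .
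$$

The kernel becomes

$$
K(\lambda,\mu)=\frac{\phi(\lambda)^{\mathsf T}J\phi(\mu)}{\pi(\lambda-\mu)} .
$$

In the two sectors of (I) we have $\operatorname{Im}\theta\ge0$ for large $z$. Hence $\phi=O(e^{-i\theta})$ and $\chi=O(e^{i\theta})$ throughout the closed upper half-plane, and

$$
\phi\chi^{\mathsf T}=O(1)\qquad(\operatorname{Im}z\ge0).\tag{1}
$$

As $\lambda\to\pm\infty$ on the real line, (I) gives $\phi=(\cos\theta,\sin\theta)^{\mathsf T}+o(1)$ and $\chi=e^{i\theta}(i,1)^{\mathsf T}+o(1)$. In particular $\Phi^{-1}$ is bounded on $\mathbb R$, so a solution of $v_z=A_0v$ that tends to $0$ at $+\infty$ is zero. Since $A_0$ is real on $\mathbb R$ and $A_0(-z)=-\sigma_3A_0(z)\sigma_3$, this applies to $\phi-\operatorname{Im}\chi$ and to $\sigma_3\chi(-\lambda)+\overline{\chi(\lambda)}$. Therefore

$$
\phi=\operatorname{Im}\chi\ \text{ on }\mathbb R,\qquad \chi(-\bar z)=-\sigma_3\overline{\chi(z)},\qquad \phi(-z)=\sigma_3\phi(z).\tag{2}
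$$

So $K$ is real and symmetric, and $K(-\lambda,-\mu)=K(\lambda,\mu)$.

Let $\Omega=\{\lambda\in\mathbb R:|\lambda|>s\}$. Boundary values on $\mathbb R$ are always taken from above.

**A residue formula.** Let $H$ be analytic in the upper half-plane, continuous up to $\mathbb R\setminus\{0,\pm s\}$, and real on $(-s,s)\setminus\{0\}$. Suppose that $H=O(z^{-2})$ at infinity, that $H$ grows at most logarithmically at $\pm s$, and that it has at most a simple pole at $0$. Integrating along the real line, indented above $0$, and taking imaginary parts gives

$$
\operatorname{Res}_0H=\frac1\pi\int_\Omega\operatorname{Im}H(\lambda)\,d\lambda .\tag{3}
$$

**Invertibility.** Suppose that a real $f\in L^2(-s,s)$ satisfies $(I-K)f=v\phi$, where $v$ is a constant real row vector. Put

$$
w(z)=v+\frac1\pi\int_{-s}^s\frac{f(\mu)\phi(\mu)^{\mathsf T}J}{\mu-z}\,d\mu .
$$

Then $w\phi=v\phi+Kf$ is an entire extension of $f$, which we also call $f$. The function $g=w\chi$ on the upper half-plane grows at most logarithmically at $\pm s$.

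On $\mathbb R\setminus\{\pm s\}$ we have $\operatorname{Im}g=w\operatorname{Im}\chi+(\operatorname{Im}w)\bar\chi$. Here $\operatorname{Im}w$ equals $f\phi^{\mathsf T}J$ on $(-s,s)$ and vanishes on $\Omega$. Since $\operatorname{Im}\chi=\phi$ and $\phi^{\mathsf T}J\bar\chi=-1$, we get

$$
\operatorname{Im}g=f\,\mathbf 1_\Omega .\tag{4}
$$

If $v=0$, then $fg=O(z^{-2})$ by (1). Formula (3) gives $\int_\Omega f^2=0$, so $f\equiv0$. Thus $I-K$ is invertible for all $s>0$ and $x\in\mathbb R$. Since $D$ is continuous and tends to $1$ as $s\to0$, it is positive.

**The matrix $X$.** Taking $v=(1,0)$ and $v=(0,1)$ above, define

$$
F=(I-K)^{-1}\phi,\qquad Y(z)=I+\frac1\pi\int_{-s}^s\frac{F(\mu)\phi(\mu)^{\mathsf T}J}{\mu-z}\,d\mu,\qquad X=(F,G)=Y\Phi ,
$$

the last for $\operatorname{Im}z>0$. All of these are smooth in $x$. By (4), the rule $X(\bar z)=\overline{X(z)}$ continues $X$ analytically across $(-s,s)$. By (2) we have $F(-z)=\sigma_3F(z)$ and $Y(-z)=\sigma_3Y(z)\sigma_3$, and therefore

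$$
X(-z)=\sigma_3X(z)\sigma_3 .\tag{5}
$$

The function $\ell(z)=\frac1\pi\log\frac{s+z}{s-z}$ has $\operatorname{Im}\ell=\mathbf 1_\Omega$ on the real line. By (4), $G-\ell F$ is real there. It grows at most logarithmically at $\pm s$, so it is entire. Thus

$$
X=\widehat X\begin{pmatrix}1&\ell\\0&1\end{pmatrix}\qquad\text{with }\widehat X\text{ entire}.\tag{6}
$$

Since $\det\widehat X=\det Y\to1$ at infinity, $\det \widehat X\equiv1$.

## 3. Differential equations

By parity, $M=\frac1\pi\int_{-s}^sF\phi^{\mathsf T}d\mu$ is a diagonal matrix $\mathrm{diag}(M_1,M_2)$. Define real functions of $(s,x)$ by

$$
b=u+M_1-M_2,\qquad \binom pq=\sqrt{\frac2{\pi s}}\;F(s),
$$

$$
\alpha=p^2-x-2b^2-2b',\qquad \beta=x+2b^2-2b'-q^2 .\tag{7}
$$

**Lemma 3.** *We have $X_zX^{-1}\big|_{z=0}=\begin{pmatrix}0&\alpha\\ \beta&0\end{pmatrix}$ and*

$$
p'=bp-sq,\qquad q'=sp-bq,\tag{8}
$$

$$
\alpha'=2b\alpha-1,\qquad \beta'=1-2b\beta,\tag{9}
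$$

$$
2p''=(p^2-T-\alpha)p,\qquad 2q''=(q^2-T+\beta)q .\tag{10}
$$

*Proof.* By (6), $U=X'X^{-1}$ is entire. Also $U=YU_0Y^{-1}+Y'Y^{-1}$ and $Y=I-MJ/z+O(z^{-2})$. Liouville's theorem gives

$$
U=U_0+M+JMJ=zJ+b\sigma_3 .
$$

Evaluating $F'=UF$ at $z=s$ proves (8). It follows that $p''=(b^2+b'-s^2)p$ and $q''=(b^2-b'-s^2)q$. By (7), this is (10).

Next let $A=X_zX^{-1}$. By (6), $A+\ell_zFF^{\mathsf T}J$ is entire, where $\ell_z=\frac{2s}{\pi(s^2-z^2)}$. At infinity $A=YA_0Y^{-1}+O(z^{-2})$, so

$$
A=4zU+O(1),\qquad \det A=\det A_0+O(1)=16z^4+8xz^2+O(1).
$$

By (5), the diagonal entries of $A$ are odd. Liouville's theorem now gives

$$
A=(4z^2+d_0)J+4zb\sigma_3-2d_1\sigma_1+\frac{s}{s^2-z^2}\begin{pmatrix}-zpq&sp^2\\-sq^2&zpq\end{pmatrix}\tag{11}
$$

with $d_0,d_1$ independent of $z$. The coefficient of $z^2$ in $\det A$ at infinity is $8d_0-16b^2$, so $d_0=x+2b^2$.

Equality of the mixed derivatives of $X$ says that $A'=J+[U,A]$. The coefficient of $z\sigma_3$ at infinity gives $d_1=b'$. Hence $A(0)$ is as stated, and the same equation at $z=0$ is (9). ∎

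**Lemma 4.** *With $h=4s^2+x+2b^2$,*

$$
(\ln D)''=u^2-b^2,\tag{12}
$$

$$
-\frac1s\,\partial_s\ln D=T^2+h(p-q)^2-(pq-T)^2+4pq(b-s)^2-2b'(p^2-q^2).\tag{13}
$$

*Proof.* From $\phi'=U_0\phi$ we get $K'(\lambda,\mu)=\frac1\pi\phi(\lambda)^{\mathsf T}\phi(\mu)$. Hence

$$
(\ln D)'=-\operatorname{tr}\big((I-K)^{-1}K'\big)=-\frac1\pi\int_{-s}^s\phi^{\mathsf T}F\,d\mu .
$$

Since $(\phi^{\mathsf T}F)'=(u+b)\phi^{\mathsf T}\sigma_3F$, we obtain $(\ln D)''=-(u+b)(M_1-M_2)$. This is (12).

Let $R=(I-K)^{-1}-I$. The standard endpoint formula and parity give

$$
\partial_s\ln D=-R(s,s)-R(-s,-s)=-2R(s,s).
$$

If $\Lambda$ is multiplication by $\lambda$, then $[\Lambda,R]=(I-K)^{-1}[\Lambda,K](I-K)^{-1}$. In terms of kernels, $\pi(\lambda-\mu)R(\lambda,\mu)=F(\lambda)^{\mathsf T}JF(\mu)$. So $\pi R(z,z)=-F^{\mathsf T}JAF$, which by (11) equals

$$
F^{\mathsf T}\big((4z^2+d_0)I-4zb\sigma_1-2b'\sigma_3\big)F-\frac{s^2(qF_1-pF_2)^2}{s^2-z^2}-\frac{2s\,pq\,F_1F_2}{s+z}.
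$$

As $z\to s$ the middle term tends to $0$, and we find

$$
\tfrac2sR(s,s)=h(p^2+q^2)-8sb\,pq-2b'(p^2-q^2)-p^2q^2 .
$$

This is (13), because $h-4sb=T+2(b-s)^2$. ∎

## 4. Positivity

The following lemma takes the place of the steepest descent analysis.

**Lemma 5.** *For all $s>0$ and $x\in\mathbb R$,*

$$
pq>0,\qquad 0<\alpha\le\frac p{sq},\qquad 0<\beta\le\frac q{sp}.
$$

*Proof.* By (5), $X(0)$ is diagonal, so $F_1(0)G_2(0)=1$. By Lemma 3, near $z=0$,

$$
F=F_1(0)\binom1{\beta z}+O(z^2),\qquad G=G_2(0)\binom{\alpha z}1+O(z^2).
$$

Also $FG^{\mathsf T}=O(1)$ at infinity by (1), and $\operatorname{Im}G=F\,\mathbf 1_\Omega$ by (4). Applying (3) to $F_1G_1/z^2$ and $F_2G_2/z^2$ gives

$$
\alpha=\frac1\pi\int_\Omega\frac{F_1^2}{\lambda^2}\,d\lambda,\qquad 
\beta=\frac1\pi\int_\Omega\frac{F_2^2}{\lambda^2}\,d\lambda .
$$

Both are positive, since $F=(\cos\theta,\sin\theta)^{\mathsf T}+o(1)$ as $\lambda\to\pm\infty$.

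Next apply (3) to

$$
\frac{(sqF_1-pzF_2)(sqG_1-pzG_2)}{z^2(z^2-s^2)}
\qquad\text{and}\qquad
\frac{(spF_2-qzF_1)(spG_2-qzG_1)}{z^2(z^2-s^2)} .
$$

In each case the first factor of the numerator vanishes at $\pm s$, so (3) applies. On $\Omega$ the imaginary part is the square of that factor divided by $\lambda^2(\lambda^2-s^2)$, which is nonnegative. The residues at $0$ are $q(p-sq\alpha)/s$ and $p(q-sp\beta)/s$. Hence

$$
pq\ge s\alpha q^2,\qquad pq\ge s\beta p^2 .
$$

Finally $(p,q)\ne(0,0)$, because $\det\widehat X(s)=1$. So $pq>0$, and the upper bounds follow. ∎

For fixed $s$, the functions $p$ and $q$ therefore have one common sign for all $x$. The identities of Section 3 are invariant under $(p,q)\mapsto(-p,-q)$, so we may assume that $p,q>0$.

## 5. The maximum principle

**Lemma 6.** *Let $t_0>0$, and let $y(t)$ be a positive $C^2$ function on $[t_0/2,3t_0/2]$.*

1. *If $2y''\ge(y^2-t)y$, then $y(t_0)^2\le t_0+132\,t_0^{-2}$.*
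2. *If $2y''\le(y^2-t)y$, then $y(t_0)^2\ge t_0-132\,t_0^{-2}$.*

*Proof.* Here primes denote $d/dt$. Let $\eta=1-4(t/t_0-1)^2$ and $g=\sqrt t\,\eta^m$, so that $g(t_0)^2=t_0$. Then

$$
\frac{g''}g=m(m-1)\frac{\eta'^2}{\eta^2}+m\,\frac{\eta''+\eta'/t}{\eta}-\frac1{4t^2},
$$

where $t_0^2\eta'^2=16(1-\eta)$ and $-16\le t_0^2(\eta''+\eta'/t)\le0$.

For part 1 take $m=-1$, so that $t_0^2g''/g\le32\eta^{-2}$. The ratio $y/g$ vanishes at both endpoints, so it has an interior maximum $\kappa$. At that point $y''/y\le g''/g$, and hence

$$
\kappa^2t\eta^{-2}-t\le64\,t_0^{-2}\eta^{-2}.
$$

Thus $y(t_0)^2/t_0\le\kappa^2\le1+128\,t_0^{-3}$.

For part 2 take $m=2$, so that $t_0^2g''/g\ge32(\eta^{-1}-1)^2-33\ge-33$. Now $y/g$ tends to infinity at both endpoints, so it has an interior minimum $\kappa$. At that point $y''/y\ge g''/g$, and hence

$$
\kappa^2t\eta^4-t\ge-66\,t_0^{-2}.
$$

Thus $y(t_0)^2/t_0\ge\kappa^2\ge1-132\,t_0^{-3}$. ∎

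**Convention.** In the rest of this section, each estimate is asserted for every $\delta\in(0,1]$ in the region $T\ge\delta s^2$, $N\ge N_0(\delta)$. Implied constants depend only on $\delta$, and $N_0$ may increase finitely many times. Put

$$
\varepsilon=\frac1{sN}=\frac T{N^2},\qquad\text{and note that}\qquad \frac1s=\frac TN,\quad T^{-2}=O(\varepsilon),\quad s^3=O(N).
$$

We fix $s$ and use $T$ in place of $x$ as the independent variable. Once an estimate is proved, applying it with $\delta/4$ shows that it holds on the whole *window* $[T_0/4,2T_0]$ around any point $T_0$ of the region. On a window, $T$, $N$ and $\varepsilon$ vary by bounded factors, so error terms can be bounded by constants of the same order.

A constant $k=O(1/s)$ satisfies $|k|\le T_0/4$. So Lemma 6 with $t=T+k$ gives the following rule.

> **(∗)** If $y>0$ and $2y''\ge(y^2-T-k)y$ on the window, then $y^2\le T+k+O(\varepsilon)$ at $T_0$. If instead $2y''\le(y^2-T-k)y$, then $y^2\ge T+k-O(\varepsilon)$ at $T_0$.

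**Proposition 7.** *With this convention,*

$$
p^2=T+\frac1{2s}+O(\varepsilon),\qquad q^2=T-\frac1{2s}+O(\varepsilon),\tag{14}
$$

$$
b^2-s^2=O(\varepsilon),\qquad b'=O(\varepsilon),\qquad T(b-s)^2=O(\varepsilon/s).\tag{15}
$$

*Proof.* **Step 1: rough bounds on $p$ and $q$.** Since $\alpha,\beta>0$, (10) and (∗) give

$$
p^2\ge T-O(\varepsilon),\qquad q^2\le T+O(\varepsilon).
$$

Hence $\beta\le q/(sp)\le2/s$, and (∗) gives $q^2\ge T-O(1/s)$.

Therefore $pq\ge T/2$, and $\alpha\le p^2/(spq)\le2p^2/N$. On the window this gives $\alpha\le\gamma p^2$ with the constant $\gamma=8/(sT_0)$. So $y=\sqrt{1-\gamma}\,p$ satisfies $2y''\ge(y^2-T)y$, and (∗) gives $p^2\le T+O(1/s)$. Together these bounds show that

$$
r:=p/q=1+O(1/N).
$$

**Step 2: the perturbations $\alpha$ and $\beta$.** By (8),

$$
(\ln r)'=2b-s(r+r^{-1}).\tag{16}
$$

Put $a_1=s\alpha/r$ and $a_2=s\beta r$. Both lie in $(0,1]$ by Lemma 5. From (9) and (16),

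$$
\begin{aligned}
a_1'&=s\big((r+r^{-1})a_1-r^{-1}\big)=2s\,(a_1-\tfrac12)+O(s/N),\\
a_2'&=s\big(r-(r+r^{-1})a_2\big)=-2s\,(a_2-\tfrac12)+O(s/N).
\end{aligned}
$$

Integrate the first equation backward from $2T_0$ and the second forward from $T_0/2$. At $T_0$ this gives $a_j-\frac12=O(e^{-N}+1/N)$. Therefore

$$
\alpha=\frac1{2s}+O(\varepsilon),\qquad \beta=\frac1{2s}+O(\varepsilon).
$$

Now (10) and (∗) give (14).

**Step 3: the function $b$.** By (7) and Step 2,

$$
2(b^2-s^2+b')=p^2-T-\alpha=O(\varepsilon),\qquad 2(b^2-s^2-b')=q^2-T+\beta=O(\varepsilon).
$$

This proves the first two estimates in (15).

By (16), $(\ln r)'=2(b-s)+O(s/N^2)$. Average this over $[T_0,T_0+\sqrt s]$, which lies in the window because $s/T^2=O(1/N)$. On this interval $\ln r=O(1/N)$, and $b$ varies by $O(\varepsilon\sqrt s)$. Hence

$$
b-s=O\Big(\frac1{N\sqrt s}+\varepsilon\sqrt s+\frac s{N^2}\Big)=O\Big(\frac1{N\sqrt s}\Big),
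$$

which is the last estimate in (15). ∎

We now insert these estimates into (13). By (14), $pq-T=O(\varepsilon)$ and $p^2-q^2=s^{-1}(1+O(1/N))$. Together with (15), this shows that the last three terms of (13) are $O(\varepsilon/s)$. Also $h=T+4s^2+O(\varepsilon)$, and

$$
(p-q)^2=\frac{(p^2-q^2)^2}{(p+q)^2}=\frac{1+O(1/N)}{4s^2T}.
$$

Consequently

$$
-\partial_s\ln D=sT^2+\frac{T+4s^2}{4sT}+O(\varepsilon),\tag{17}
$$

where $\partial_s$ is taken at fixed $x$.

## 6. The constant

**Lemma 8.** *For fixed $L>0$, $D(L/x,x)\to D_{\sin}(L)$ as $x\to+\infty$.*

*Proof.* For $\lambda\ge0$ and $x\geq1$, write $A_0=h_0JB$, where

$$
h_0=4\lambda^2+x+2u^2,\qquad B=I-\frac{4\lambda u\sigma_1+2u'\sigma_3}{h_0}.
$$

The symmetric matrix $B$ tends to $I$ as $\lambda\to\infty$. Its total variation on $[0,\infty)$ is $O(|u|+|u'|)$, which tends to $0$ as $x\to+\infty$.

Let $\rho=\phi^{\mathsf T}B\phi$, so that $\rho(\infty)=1$. Since $BJB$ is antisymmetric, $\rho_\lambda=\phi^{\mathsf T}B_\lambda\phi$. For large $x$ this gives $|\rho_\lambda|\le2\|B_\lambda\|\rho$. Hence $\rho(0)\to1$, and so $|\phi(0)|\to1$. Also $\phi_2(0)=0$ by (2).

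The function $v(\lambda)=\phi(\lambda/x)$ satisfies $v_\lambda=(J+o(1))v$ uniformly on $[-L,L]$. So, up to sign, $v\to(\cos\lambda,\sin\lambda)^{\mathsf T}$ in $C^1[-L,L]$. It follows that

$$
\frac1xK\Big(\frac\lambda x,\frac\mu x\Big)=\frac{(v(\lambda)-v(\mu))^{\mathsf T}Jv(\mu)}{\pi(\lambda-\mu)}\longrightarrow\frac{\sin(\lambda-\mu)}{\pi(\lambda-\mu)}
$$

uniformly on $[-L,L]^2$. By Hadamard's inequality, the Fredholm series converge as well. ∎

**Proof of Theorem 2.** Put

$$
E(s,x)=\ln D+\tfrac23s^6+xs^4+\tfrac12x^2s^2+\tfrac14\ln N-\int_x^\infty(y-x)u(y)^2dy .
$$

The $s$-derivative of the polynomial terms is $sT^2$, and $\partial_sN=T+4s^2$. So (17), (12) and (15) give

$$
\partial_sE=O(\varepsilon),\qquad E''=s^2-b^2-\frac1{4T^2}=O(\varepsilon).
$$

For fixed $x$, the conditions $T\ge\delta s^2$ and $N\ge N_0$ hold for large $s$, and they persist when $s$ increases. Moreover,

$$
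\int_s^\infty\frac{d\sigma}{\sigma^2(x+2\sigma^2)}\le\frac1{sT}=\frac1N .
$$

Hence $\omega(x)=\lim_{s\to\infty}E(s,x)$ exists for every $x$, and throughout the region

$$
|E(s,x)-\omega(x)|\le C/N .\tag{18}
$$

As $s\to\infty$, $E''\to0$ locally uniformly in $x$. Therefore $\omega$ is an affine function.

Now fix $L\ge N_0$, put $s=L/x$, and let $x\to+\infty$. These points lie in the region, and $N\to L$. By (18) and Lemma 8,

$$
\limsup_{x\to+\infty}\Big|\omega(x)-\Big(\ln D_{\sin}(L)+\tfrac12L^2+\tfrac14\ln L\Big)\Big|\le\frac CL .
$$

Thus the affine function $\omega$ is bounded at $+\infty$, so it is constant. Letting $L\to\infty$ and using (II) gives $\omega=c_0$. Then (18) is Theorem 2, and Theorem 1 follows. ∎

## References

[BI] T. Bothner, A. Its, *Asymptotics of a Fredholm determinant involving the second Painlevé transcendent*, arXiv:1209.5415. See also *Asymptotics of a Fredholm determinant corresponding to the first bulk critical universality class in random matrix models*, Comm. Math. Phys. 328 (2014), 155–202.

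[BlI] P. Bleher, A. Its, *Double scaling limit in the random matrix model: the Riemann–Hilbert approach*, Comm. Pure Appl. Math. 56 (2003), 433–516.

[CK] T. Claeys, A. Kuijlaars, *Universality of the double scaling limit in random matrix models*, Comm. Pure Appl. Math. 59 (2006), 1573–1603.

[D] F. Dyson, *Fredholm determinants and inverse scattering problems*, Comm. Math. Phys. 47 (1976), 171–183.

[E] T. Ehrhardt, *Dyson's constant in the asymptotics of the Fredholm determinant of the sine kernel*, Comm. Math. Phys. 262 (2006), 317–341.

[FIKN] A. Fokas, A. Its, A. Kapaev, V. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach*, Math. Surveys Monogr. 128, AMS, 2006.

[FN] H. Flaschka, A. Newell, *Monodromy- and spectrum-preserving deformations I*, Comm. Math. Phys. 76 (1980), 65–116.

[HM] S. Hastings, J. McLeod, *A boundary value problem associated with the second Painlevé transcendent and the Korteweg–de Vries equation*, Arch. Rational Mech. Anal. 73 (1980), 31–51.

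[IIKS] A. Its, A. Izergin, V. Korepin, N. Slavnov, *Differential equations for quantum correlation functions*, Int. J. Mod. Phys. B 4 (1990), 1003–1037.

[Ke] J. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. 10 (1957), 503–510.

[Kr] I. Krasovsky, *Gap probability in the spectrum of random matrices and asymptotics of polynomials orthogonal on an arc of the unit circle*, Int. Math. Res. Not. 2004, 1249–1272.

[KS] G. Karali, C. Sourdis, *The ground state of a Gross–Pitaevskii energy with general potential in the Thomas–Fermi limit*, arXiv:1205.5997.

[O] R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. 7 (1957), 1641–1647.

[TW] C. Tracy, H. Widom, *Fredholm determinants, differential equations and matrix models*, Comm. Math. Phys. 163 (1994), 33–72.

[XD] S.-X. Xu, D. Dai, *Tracy–Widom distributions in critical unitary random matrix ensembles and the coupled Painlevé II system*, Comm. Math. Phys. 365 (2019), 515–567; arXiv:1708.06113.

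[Z] X. Zhou, *The Riemann–Hilbert problem and inverse scattering*, SIAM J. Math. Anal. 20 (1989), 966–986.
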